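```latex
\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Relative Density Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Closures of commensurators]{Closures of commensurators for uniform and nonuniform lattices of buildings}
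\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a locally finite building which is a right-angled extension of a
building $X_J$; for instance, $X$ may be a regular right-angled building and
$X_J$ a residue.  Each discrete group $\La$ of automorphisms of $X_J$ induces a
discrete group $\G$ of automorphisms of $X$ with the same covolume.  For $\La$
residually finite, and under a condition on the Coxeter diagram, we determine the
closure of the commensurator of $\G$.  When $X_J$ is one chamber this is the
density theorem of Haglund and Kubena--Thomas.  Other choices give nonuniform
lattices with dense commensurator, uniform lattices in simple groups with
commensurator neither discrete nor dense, and groups of infinite covolume with
dense commensurator.  We also prove the congruence subgroup property for the
standard uniform lattice of a thick irreducible right-angled building.
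\end{abstract}

\maketitle

\section*{Introduction}

For a subgroup $\G$ of a group $G$, the \emph{commensurator} $\Comm_G(\G)$
consists of those $g\in G$ for which $\G\cap g\G g^{-1}$ has finite index in $\G$
and in $g\G g^{-1}$.  An irreducible lattice in a connected, center-free
semisimple Lie group without compact factors has either discrete or dense
commensurator, and by a theorem of Margulis~\cite{M} density characterizes the
arithmetic lattices.  Density of the commensurator is therefore taken as the
meaning of arithmeticity in other locally compact groups, such as the group
$G=\Aut_0(X)$ of type-preserving automorphisms of a locally finite building $X$.

For trees, uniform lattices have dense commensurators by work of
Bass--Kulkarni~\cite{BK} and Liu~\cite{Liu}.  So do certain nonuniform lattices,
by Burger--Mozes~\cite{BM}, Mozes~\cite{Mo2} and Abramenko--R\'emy~\cite{AR}.
For a regular right-angled building, Haglund~\cite{H} and
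Kubena--Thomas~\cite{KT} proved that the standard uniform lattice $\G_0$ has dense
commensurator, and Shepherd~\cite{Sh} characterized the uniform lattices which are
commensurable to $\G_0$ up to conjugacy.  These results concern a single
commensurability class.  Kubena and Thomas recorded two problems which go beyond
it: whether discreteness and density are the only possibilities, and what happens
for nonuniform lattices.

We compute the closure of the commensurator for a family of discrete groups which
includes uniform lattices, nonuniform lattices and groups of infinite covolume.
Let $X$ have type $(W,S)$, and let $J\subset S$ be such that
$m_{ut}\in\{2,\infty\}$ whenever $u\notin J$ and $t\neq u$.  We assume that $X$ is
a \emph{right-angled extension} of a building $X_J$ of type $(W_J,J)$ (see
Section~\ref{ss:extensions}).  Every regular right-angled building is a
right-angled extension of each of its residues, but in general $X_J$ may be any
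locally finite building.  There is a retraction $\rho:X\to X_J$ which identifies
every $J$--residue with $X_J$.  For a closed subgroup $L\leq\Aut_0(X_J)$, put
\[
U(L):=\{g\in G \mid \rho\circ g\circ(\rho|_R)^{-1}\in L
\text{ for every $J$--residue $R$}\}.
\]
This is a universal group of the kind studied in~\cite{DSS,BD}.  A discrete
subgroup $\La\leq\Aut_0(X_J)$ induces a discrete subgroup $\G(\La)\leq G$ with the
same quotient and the same chamber stabilizers (see Section~\ref{s:induced}).  For
$u\notin J$ write $J_u:=\{s\in J\mid m_{su}=2\}$, and call $J$ \emph{admissible}
if every $J_u$ is either spherical or equal to $J$.  We prove:

\begin{maintheorem}
Let $X$ be a right-angled extension of a locally finite building $X_J$, and let
$G=\Aut_0(X)$.  Let $\La$ be a residually finite discrete subgroup of
$\Aut_0(X_J)$, and let $L$ be the closure of its commensurator in $\Aut_0(X_J)$.
Suppose that $J$ is admissible or that $\La$ is trivial.  Then
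\[ \ov{\Comm_G(\G(\La))}=U(L). \]
In particular, if $\La$ has dense commensurator then so does $\G(\La)$.
\end{maintheorem}

\noindent The case $J=\emptyset$ is the type-preserving form of the theorem of
Haglund and Kubena--Thomas.  Taking $X_J$ to be a Bruhat--Tits building gives
uniform lattices with dense commensurator for buildings which are neither
Euclidean nor right-angled (Example~\ref{e:BT}).

We call a locally finite regular right-angled building \emph{simple} if it is
thick, irreducible and infinite.  Caprace~\cite{C} proved that $G$ is then a simple
group.  Examples are Bourdon's buildings $I_{p,q}$ with $p\geq5$ and $q\geq3$.
For simple buildings residual finiteness is also necessary, so we obtain a
criterion.

\begin{corollary}\label{c:criterion}
Let $X$ be a simple right-angled building, $J$ admissible and
$\La\leq\Aut_0(X_J)$ discrete.  Then $\G(\La)$ has dense commensurator if and only
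if $\La$ is residually finite and has dense commensurator.
\end{corollary}

The next two results address the problems of Kubena and Thomas.

\begin{theorem}\label{t:nonuniform}
Let $X$ be a locally finite regular right-angled building with parameters
$\{q_s\}$.  Suppose there are $s,t\in S$ with $m_{st}=\infty$ and $q_s=q_t=q+1$,
where $q$ is a prime power.  Then $G$ contains a nonuniform lattice with dense
commensurator.
\end{theorem}

\begin{theorem}\label{t:neither}
In each of the following cases, $G$ is simple and contains a lattice $\G$ whose
commensurator is neither discrete nor dense.
\begin{enumerate}
\item The building $X$ is a suitable two-dimensional simple right-angled
building, and $\G$ is uniform.
\item The building $X$ is any $I_{p,q}$ with $q\geq3$, and $\G$ is nonuniform.
\end{enumerate}
\end{theorem}

\noindent For reducible buildings, arithmetic lattices in products of two trees
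already behave in this way, and they are our input for (1).  For nonuniform tree
lattices, compare~\cite[Chapter 10]{BL}.

Greenberg and Shalom asked whether, in a semisimple Lie group, a Zariski dense
discrete subgroup with dense commensurator must be a lattice.
Fisher--Mj--van Limbeek~\cite{FML} confirmed this for normal subgroups of lattices.
For trees the analogous statement fails~\cite[Section 8.1]{BM}, and
Huang--Mj~\cite{HM} found normal subgroups of infinite index with nondiscrete
commensurator in higher dimensions.  We obtain dense commensurators for every
simple right-angled building, and show that such examples must be infinitely
generated.

\begin{theorem}\label{t:normal}
Let $X$ be a simple right-angled building.  Then $\G_0$ has a nontrivial normal
subgroup of infinite index with dense commensurator in $G$.  No such subgroup is
finitely generated.
\end{theorem}

Our last result was proved for regular trees by Mozes~\cite{Mo1}; see also
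Le Boudec--Reid~\cite{LR}.

\begin{theorem}\label{t:csp}
Let $X$ be a simple right-angled building.  Then $\G_0$ has the congruence subgroup
property: each finite index subgroup of $\G_0$ contains an intersection of finitely
many conjugates of $\G_0$ by elements of $\Comm_G(\G_0)$.
\end{theorem}

We do not determine the commensurator of an arbitrary lattice, and we do not know
the closure for nontrivial $\La$ when $J$ is not admissible.

Here is an outline of the proof of the Relative Density Theorem.  Automorphisms of
$X$ correspond to \emph{markings}, which are certain maps from $X$ onto the product
of $X_J$ with finitely many finite sets.  Given $g\in U(L)$ and a finite set $Y$ of
chambers, we seek a marking which agrees on $Y$ with the marking of $g$ and is
equivariant under a finite index subgroup of $\G(\La)$.  In
Section~\ref{s:folding} we enclose $Y$ in a finite union $\cC$ of $J$--residues, and
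fold $X$ into $\cC$ by a map which is invariant under such a subgroup.  This
replaces the unfoldings of~\cite{KT}, and is modeled on the canonical completion
and retraction of Haglund--Wise~\cite{HW}.  In Section~\ref{s:proof} we approximate
$g$ on each residue of $\cC$ by an element commensurating $\La$, and pull these
elements back along the folding.  They do not match across walls, but we show that
the discrepancies can be corrected simultaneously by elements of $\La$.  The
applications are proved in Section~\ref{s:applications}.

\section{Background}\label{s:background}

We fix conventions for lattices in Section~\ref{ss:lattices} and for buildings in
Section~\ref{ss:buildings}.  Right-angled extensions and their walls are discussed
in Sections~\ref{ss:extensions} and~\ref{ss:walls}.

\subsection{Lattices}\label{ss:lattices}

We identify a building with its set of chambers.  All buildings have finite rank and
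finite panels.  The group $\Aut_0(X)$ is locally compact in the topology of
pointwise convergence, and a subgroup $\G$ is discrete exactly when its chamber
stabilizers $\G_x$ are finite.  The \emph{covolume} of $\G$ is
$\sum_{x\in\G\bs X}1/|\G_x|$.  If this is finite then $\G$ is a lattice in
$\Aut_0(X)$, and the converse holds when $\Aut_0(X)$ is cocompact.  In the latter
case $\G$ is uniform if and only if $\G\bs X$ is finite (see~\cite[Chapter 1]{BL}).

\subsection{Buildings}\label{ss:buildings}

Our reference is Ronan~\cite{R}.  A minimal gallery between two chambers of a
residue stays in that residue.  If $W_T=W_{T'}\times W_{T''}$ then each
$T$--residue is the product of a $T'$--residue and a $T''$--residue.

We call a residue \emph{small} if it is a panel or is spherical of rank two.  By a
theorem of Tits, buildings are simply $2$--connected~\cite[Theorem 4.3]{R}.  As
nonspherical residues of rank two are trees, this says that every closed gallery can
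be contracted by moves which each take place in a small residue.  Hence:

\begin{lemma}\label{l:integrate}
Let $H$ be a group, and let $c(x,y)\in H$ be given for all adjacent chambers $x,y$
of $X$.  Suppose that on each small residue there is a function $a$ with
$c(x,y)=a(x)^{-1}a(y)$.  Then there is such a function on all of $X$.  Its value at
one chamber may be prescribed, and determines it.
\end{lemma}

\subsection{Right-angled extensions}\label{ss:extensions}

Let $S=J\sqcup K$, where $m_{ut}\in\{2,\infty\}$ for all $u\in K$ and $t\neq u$.
Let $X_J$ be a building of type $(W_J,J)$.  For $u\in K$ let $G_u=\Z/q_u\Z$ with
$q_u\geq2$, and put
\[ G_K:=\prod_{u\in K}G_u,\qquad Q:=X_J\times G_K. \]
Then $Q$ is a building of type $W_J\times(\Z/2\Z)^K$, in which $u$--adjacent
chambers differ only in the coordinate $G_u$.

\begin{definition}
Let $X$ be a building of type $(W,S)$.  A \emph{marking} is a map $\mu:X\to Q$ which
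takes each small residue of $X$ bijectively onto a residue of the same type.  A
\emph{right-angled extension} of $X_J$ is a building $X$ with a chosen marking.  We
write this marking as $\mu=(\rho,(\kappa_u)_{u\in K})$.
\end{definition}

\begin{example}\label{e:rab}
The chambers of the regular right-angled building with parameters $\{q_s\}$ are the
elements of the graph product $\G_0$ of the groups $G_s=\Z/q_s\Z$.  The
$T$--residues are the left cosets of $\G_T:=\langle G_s\mid s\in T\rangle$.  Acting
on the left, $\G_0$ is the \emph{standard uniform lattice}.  For any $J\subset S$
take $X_J=\G_J$.  Then the natural epimorphism $\G_0\to\G_J\times G_K$ is a marking.
\end{example}

For arbitrary $X_J$ and $\{q_u\}$, the Coxeter matrix of $W$ is obtained from that
of $Q$ by changing some entries to $\infty$, and a right-angled extension of type
$(W,S)$ is provided by the covering construction of Davis~\cite{D}.

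Suppose a map is bijective on panels, and $m_{ut}=2$.  On a $\{u,t\}$--residue it
takes rows onto rows and columns onto columns.  Distinct rows meet a given column in
distinct chambers, so they have distinct images, and the map is bijective on the
residue.  Thus to verify that a map is a marking, we need only check panels and
small residues of type contained in $J$.

\begin{lemma}\label{l:lifting}
Let $\mu:X\to Q$ and $\mu':X'\to Q$ be markings of buildings of type $(W,S)$, and
suppose $\mu(y)=\mu'(x)$.  Then there is a unique type-preserving isomorphism
$g:X'\to X$ with $gx=y$ and $\mu\circ g=\mu'$.
\end{lemma}

\begin{proof}
The $\mu'$--image of a gallery starting at $x$ has a unique $\mu$--lift starting at
$y$.  A closed gallery in a small residue of $X'$ yields only closed lifts.  By
simple $2$--connectedness, the end of the lift depends only on the end of the
original gallery.  This defines $g$ and shows it is unique.  Exchanging $X$ and $X'$
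gives the inverse.
\end{proof}

Applying the lemma with $K=\emptyset$, we see that $\rho$ restricts to an
isomorphism from each $J$--residue $R$ onto $X_J$.  We write $[R,z]$ for the chamber
of $R$ with image $z\in X_J$.

\subsection{Walls}\label{ss:walls}

Let $u\in K$, and put $u^\perp:=\{t\in S\mid m_{ut}=2\}$, so that
$J_u=J\cap u^\perp$.  For $x\in X$ and $h\in G_u$, denote by $xh$ the chamber in the
$u$--panel of $x$ with $\kappa_u(xh)=\kappa_u(x)+h$.  The \emph{wall} $M_u(x)$ is the
residue of type $\{u\}\cup u^\perp$ containing $x$; we regard $u$ as part of the
data of the wall.  It is the product of a $u$--panel and a $u^\perp$--residue, and
$\rho(M_u(x))$ is the $J_u$--residue of $\rho(x)$.  Since $\kappa_u$ is constant on
$u^\perp$--residues, for $T\subset u^\perp$ we have
\begin{equation}\label{e:parallel}
\text{if $x,y$ lie in one $T$--residue, then so do $xh,yh$.}
\end{equation}

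Fix a base chamber $x_0$.  For a wall $M$ of type $u$, a small residue whose type
contains $u$ is either contained in $M$ or disjoint from it.  So by
Lemma~\ref{l:integrate} there is a function $\varphi_M:X\to G_u$ with
$\varphi_M(x_0)=0$, which changes as $\kappa_u$ does along $u$--steps in $M$, and is
unchanged along all other steps.

\begin{lemma}\label{l:clump}
Let $\cW$ be a finite set of walls, and let
\[ \cC:=\{x\in X\mid \varphi_M(x)=0\text{ for all walls }M\notin\cW\}. \]
Then $\cC$ is a finite union of $J$--residues.  If $x\in\cC$ and $M_u(x)\in\cW$, then
$xh\in\cC$ for all $h\in G_u$.
\end{lemma}

\begin{proof}
Each $\varphi_M$ is constant on $J$--residues.  If $x$ and $y$ lie in different
$J$--residues, then a minimal gallery joining them has a step of some type $u\in K$.
Let $M$ be the wall of this step.  The part of the gallery in $M$ is a minimal
gallery of $M$, so has only one $u$--step.  Hence $\varphi_M(x)\neq\varphi_M(y)$.  A
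$J$--residue in $\cC$ is thus determined by the finitely many values $\varphi_M$ with
$M\in\cW$.  The last claim holds since passing from $x$ to $xh$ changes only
$\varphi_{M_u(x)}$.
\end{proof}

\section{Induced groups}\label{s:induced}

From now on $X$ is a right-angled extension of $X_J$ and $G=\Aut_0(X)$.  In this
section we define $\G(\La)$ and bound its commensurator from above.  For $X_J$ a
tree, the construction is essentially the functor of Thomas~\cite{T}.

Let $\La\leq\Aut_0(X_J)$ be discrete.  The group $\La\times G_K$ acts faithfully on
$Q$, with $G_K$ acting by translations.  Define
\[ \G=\G(\La):=\{\gamma\in G\mid \mu\circ\gamma=a\circ\mu
\text{ for some }a\in\La\times G_K\}. \]
Let $\pi(\gamma)\in\La$ be the first coordinate of $a$.  Then $\pi:\G\to\La$ is a
homomorphism, and
\[ \rho(\gamma x)=\pi(\gamma)\rho(x),\qquad \gamma(xh)=(\gamma x)h . \]
Each $a\circ\mu$ is a marking.  So by Lemma~\ref{l:lifting}, whenever
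$\mu(y)=a\mu(x)$ there is a unique $\gamma\in\G$ lying over $a$ with $\gamma x=y$.
This immediately gives:

\begin{lemma}\label{l:induced}
The $\G$--orbits in $X$ are the preimages under $\rho$ of the $\La$--orbits in $X_J$.
The map $\pi$ restricts to isomorphisms $\G_x\to\La_{\rho(x)}$ for each chamber $x$,
and $\G_R\to\La$ for each $J$--residue $R$.  In particular $\G$ is discrete and has the
same covolume as $\La$.
\end{lemma}

In Example~\ref{e:rab} we have $\G(\G_J)=\G_0$, while $\G(1)$ is the kernel of the
retraction $\G_0\to\G_J$.

For $g\in G$ and a $J$--residue $R$, put
$t(g,R):=\rho\circ g\circ(\rho|_R)^{-1}\in\Aut_0(X_J)$.  This is continuous in $g$, and
$t(g'g,R)=t(g',gR)\,t(g,R)$.  Hence $U(L)$ is a closed subgroup of $G$.

By Lemma~\ref{l:lifting}, each $k\in\Aut_0(X_J)$ has a unique lift $\tilde k\in G$
which preserves the $J$--residue of $x_0$ and satisfies
$\mu\circ\tilde k=(k,0)\circ\mu$.  Then $t(\tilde k,R)=k$ for all $R$, and if $k$ fixes
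$\rho(x_0)$ then $\tilde k$ fixes $x_0$.  So $U(L)$ is nondiscrete if $L$ is, and
$U(L)=G$ if and only if $L=\Aut_0(X_J)$.

\begin{proposition}\label{p:upper}
Let $L$ be the closure of the commensurator of $\La$.  Then $\Comm_G(\G)\leq U(L)$.
\end{proposition}

\begin{proof}
Let $g\in\Comm_G(\G)$ and let $R$ be a $J$--residue.  The stabilizers of $R$ in $\G$
and in $g^{-1}\G g$ are commensurable.  By Lemma~\ref{l:induced}, their images under
the homomorphism $t(\cdot,R)$ are $\La$ and $t(g,R)^{-1}\La\,t(g,R)$.  Thus $t(g,R)$
commensurates $\La$.
\end{proof}

We will also need to compare the actions of $g$ on neighboring residues.

\begin{lemma}\label{l:agree}
Let $g\in G$, $u\in K$ and $h\in G_u$, and let $R$ and $R'$ be the $J$--residues of
$x$ and $xh$.  Then $t(g,R)$ and $t(g,R')$ agree on the $J_u$--residue of $\rho(x)$.
\end{lemma}

\begin{proof}
For $z$ in this residue, $[R',z]=[R,z]h$ by~\eqref{e:parallel}.  So $g[R,z]$ and
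$g[R',z]$ lie in one $u$--panel, on which $\rho$ is constant.
\end{proof}

\section{Foldings}\label{s:folding}

We now construct a periodic map from $X$ into a finite union of $J$--residues.  The
building $X_J$ is folded in Section~\ref{ss:foldJ}, and $X$ in
Section~\ref{ss:foldX}.

Let $Y$ be a finite gallery-connected set of chambers containing $x_0$.  Let $\cW$ be
the finite set of walls which meet $Y$, and let $\cC$ be as in Lemma~\ref{l:clump}.
Then $Y\subset\cC$.  Denote by $D$ the finite set of $J$--residues in $\cC$, and by
$d_0\in D$ the residue of $x_0$.  Throughout this section we are given a set
$B\subset X_J$ and a finite index subgroup $\La'\leq\La$ such that:
\begin{enumerate}
\item[(B1)] $\rho(Y)\subset B$;
\item[(B2)] $\rho(M)\subset B$ for each $M\in\cW$ whose type $u$ has $J_u\neq J$; and
\item[(B3)] $\lambda B\cap B=\emptyset$ for all $\lambda\in\La'-\{1\}$.
\end{enumerate}

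\subsection{Folding the building $X_J$}\label{ss:foldJ}

By (B3), each $z\in\La'B$ is uniquely of the form $z=\lambda(z)\ov z$ with
$\lambda(z)\in\La'$ and $\ov z\in B$.  If $\La'B\neq X_J$, fix a chamber
$z_*\notin\La'B$, and for all $z\notin\La'B$ put $\lambda(z)=1$ and $\ov z=z_*$.  The
map $z\mapsto\ov z$ is $\La'$--invariant.  It need not respect adjacency, but it does
so along the walls which matter:

\begin{lemma}\label{l:foldJ}
Let $d\in D$ and $z\in X_J$, and suppose that $M_u([d,\ov z])\in\cW$.  Let $w$ be in
the $J_u$--residue of $z$.  Then $[d,\ov w]$ is in the $J_u$--residue of $[d,\ov z]$.
If $J_u\neq J$, then moreover $z\in\La'B$ and $\lambda(w)=\lambda(z)$.
\end{lemma}

\begin{proof}
There is nothing to prove if $J_u=J$.  Otherwise, by (B2) the $J_u$--residue of
$\ov z$ lies in $B$.  In particular $\ov z\in B$, so $z\in\La'B$.  The chamber
$\lambda(z)^{-1}w$ is in the $J_u$--residue of $\ov z$, hence in $B$.  Therefore it
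equals $\ov w$, and $\lambda(w)=\lambda(z)$.
\end{proof}

\subsection{Folding the building $X$}\label{ss:foldX}

Given a function $f:X\to D$, we write
\[ \ov x:=[f(x),\ov{\rho(x)}]\in\cC\qquad\text{and}\qquad
\lambda(x):=\lambda(\rho(x)), \]
and we say that $u\in K$ is \emph{active} at $x$ if $M_u(\ov x)\in\cW$.

\begin{proposition}\label{p:folding}
There are a function $f:X\to D$ and a finite index subgroup $\G'\leq\G$ with
$\pi(\G')\leq\La'$, such that:
\begin{enumerate}
\item\label{i:const} $f$ is constant on $J$--residues;
\item\label{i:step} for $h\in G_u$, we have $\ov{xh}=\ov xh$ if $u$ is active at $x$,
and $\ov{xh}=\ov x$ otherwise;
\item\label{i:Y} $\ov x=x$ and $\lambda(x)=1$ for all $x\in Y$;
\item\label{i:perp} if $u$ is active at $x$, and $y$ is in the $u^\perp$--residue of
$x$, then $\ov y$ is in the $u^\perp$--residue of $\ov x$; and
\item\label{i:periodic} $\ov{\gamma x}=\ov x$ for all $\gamma\in\G'$ and $x\in X$.
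\end{enumerate}
In particular, if $u$ is active at $x$ then it is active at every chamber of $M_u(x)$.
\end{proposition}

\begin{proof}
We let $\Sym(D)$ act on the right.  For $u\in K$, $w\in X_J$ and $h\in G_u$, define
\[
d\cdot\tau_{u,w}(h):=\begin{cases}
\text{the $J$--residue of }[d,w]h & \text{if }M_u([d,w])\in\cW,\\
d & \text{otherwise.}
\end{cases}
\]
By Lemma~\ref{l:clump}, and since $M_u$ is constant on $u$--panels, $\tau_{u,w}$ is an
action of $G_u$ on $D$.  For adjacent chambers $x,y$ put $c(x,y)=1$ if their adjacency
has type in $J$, and put $c(x,xh)=\tau_{u,\ov{\rho(x)}}(h)$ for $h\in G_u$.

We check the hypothesis of Lemma~\ref{l:integrate}.  It is clear for panels and for
residues of type contained in $J$.  For a residue of type $\{u,v\}\subset K$ with
$m_{uv}=2$, we need $\tau_{u,w}$ and $\tau_{v,w}$ to commute.  Identify $D$ with
$\cC\cap\rho^{-1}(w)$.  Both actions preserve the intersection of this set with each
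$\{u,v\}$--residue, and on such a residue $M_u$ and $M_v$ are constant.  So there
either one action is trivial, or they are the translation actions on the two factors.
In both cases they commute.  For a residue of type $\{s,u\}$ with $s\in J_u$, we need
$\tau_{u,\ov z}=\tau_{u,\ov w}$ whenever $z$ and $w$ are $s$--adjacent.  If neither
$M_u([d,\ov z])$ nor $M_u([d,\ov w])$ is in $\cW$, then both actions fix $d$.
Otherwise $[d,\ov z]$ and $[d,\ov w]$ lie in one $J_u$--residue by
Lemma~\ref{l:foldJ}, and the actions agree at $d$ by~\eqref{e:parallel}.

We thus obtain $T:X\to\Sym(D)$ with $T(x_0)=1$ and $T(y)=T(x)c(x,y)$.  Define
$f(x):=d_0\cdot T(x)$.  Properties \eqref{i:const} and \eqref{i:step} hold by
construction.  Property \eqref{i:Y} follows by induction along galleries in $Y$, using
(B1) and the fact that all walls meeting $Y$ are in $\cW$.  For \eqref{i:perp} we move
from $x$ to $y$ one step at a time, using Lemma~\ref{l:foldJ} for steps of type in $J$
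and \eqref{i:step} for steps of type in $K$.

Now let $\gamma\in\pi^{-1}(\La')$.  Since $\ov{\rho(\gamma x)}=\ov{\rho(x)}$ and
$\gamma(xh)=(\gamma x)h$, we have $c(\gamma x,\gamma y)=c(x,y)$.  Hence
$T(\gamma x)=T(\gamma x_0)T(x)$ for all $x$.  It follows that
$\gamma\mapsto T(\gamma x_0)$ is a homomorphism from $\pi^{-1}(\La')$ to the finite
group $\Sym(D)$.  Its kernel $\G'$ satisfies \eqref{i:periodic}.  The final claim
follows from \eqref{i:step} and \eqref{i:perp}.
\end{proof}

\section{Proof of the Relative Density Theorem}\label{s:proof}

By Proposition~\ref{p:upper}, it is enough to prove the following: for each
$g\in U(L)$ and each finite gallery-connected set $Y$ containing $x_0$, some element of
$\Comm_G(\G)$ agrees with $g$ on $Y$.  Fix $g$ and $Y$, and let $\cW$, $\cC$ and $D$ be
as in Section~\ref{s:folding}.  We will construct a new marking
$\mu'=(\rho',(\kappa'_u))$.

\subsection{Approximation on each residue}\label{ss:approx}

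For $d\in D$ write $t_d:=t(g,d)\in L$.

\begin{lemma}\label{l:choices}
There are $B$ and $\La'$ satisfying \textup{(B1)--(B3)}, and elements $k_d$ of the
commensurator of $\La$, for $d\in D$, such that
\[ k_d|_B=t_d|_B,\qquad k_d\La'k_d^{-1}\leq\La,\qquad\text{and}\qquad
k_d=k_{d'}\text{ whenever }t_d=t_{d'}. \]
\end{lemma}

\begin{proof}
If $\La$ is trivial, take $B=X_J$ and $k_d=t_d$.  If $J$ is admissible, then the
residues $\rho(M)$ in (B2) are spherical, so there is a finite set $B$ satisfying (B1)
and (B2).  Each element of $\{t_d\mid d\in D\}\subset L$ agrees on $B$ with an element
commensurating $\La$, and we choose one for each.  This defines the $k_d$.  As $\La$ is
discrete, only finitely many $\lambda\in\La$ satisfy $\lambda B\cap B\neq\emptyset$.  By
residual finiteness, some finite index subgroup contains none of these except the
identity.  Let $\La'$ be its intersection with the groups $k_d^{-1}\La k_d$.
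\end{proof}

Let $f$ and $\G'$ be given by Proposition~\ref{p:folding}, and abbreviate
$k(x):=k_{f(x)}$.

\begin{lemma}\label{l:jump}
Let $u\in K$ and $h\in G_u$, and suppose $k(x)\neq k(xh)$.  Then $\rho(x)\in\La'B$, the
function $\lambda$ is constant on the $J_u$--residue of $x$, and $k(x)$ and $k(xh)$
agree at $\ov{\rho(x)}$.
\end{lemma}

\begin{proof}
Since $f(x)\neq f(xh)$, the type $u$ is active at $x$ and $\ov{xh}=\ov xh$.  By
Lemma~\ref{l:agree}, $t_{f(x)}$ and $t_{f(xh)}$ agree on the $J_u$--residue of
$\ov{\rho(x)}$.  They are distinct by the choice of the $k_d$, so $J_u\neq J$.  The first
two claims now follow from Lemma~\ref{l:foldJ}, and the third from the fact that
$\ov{\rho(x)}\in B$.
\end{proof}

\subsection{The new retraction}\label{ss:rho}

\begin{proposition}\label{p:rho}
There is a map $\rho':X\to X_J$ such that:
\begin{enumerate}
\item\label{r:form} $\rho'(x)=a(x)\rho(x)$, where $a(x)\in\La k(x)$ and $a$ is constant
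on $J$--residues;
\item\label{r:panel} $\rho'$ is constant on $u$--panels, for all $u\in K$;
\item\label{r:Y} $\rho'=\rho\circ g$ on $Y$; and
\item\label{r:equiv} for each $\gamma\in\G'$ there is $\ell'\in\La$ with
$\rho'\circ\gamma=\ell'\circ\rho'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For adjacent chambers $x,y$ define
\[ c(x,y):=\lambda(x)\,k(x)^{-1}k(y)\,\lambda(x)^{-1}\in\Aut_0(X_J). \]
On residues of type contained in $J$ this is trivial.  On residues of type contained in
$K$ the function $\lambda$ is constant, so $c$ has the form required by
Lemma~\ref{l:integrate}.  Consider a residue of type $\{s,u\}$ with $s\in J_u$, and let
$x,y$ be $s$--adjacent chambers in it.  Then $k(x)=k(y)$ and $k(xh)=k(yh)$.  By
Lemma~\ref{l:jump}, either these two elements coincide or $\lambda(x)=\lambda(y)$.  In
both cases $c(x,xh)=c(y,yh)$, so $c$ has the required form here too.  Hence there is a
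function $a$ with $a(x_0)=k(x_0)$ and $a(y)=a(x)c(x,y)$.  Put $\rho'(x):=a(x)\rho(x)$.

The function $a$ is constant on $J$--residues.  Writing $\lambda=\lambda(x)\in\La'$, we
have
\[ k(x)c(x,y)=\bigl(k(x)\lambda k(x)^{-1}\bigr)
\bigl(k(y)\lambda^{-1}k(y)^{-1}\bigr)k(y)\in\La k(y), \]
and \eqref{r:form} follows by induction along galleries.  By Lemma~\ref{l:jump}, the
element $c(x,xh)$ is either trivial or fixes $\lambda(x)\ov{\rho(x)}=\rho(x)$.  This
proves \eqref{r:panel}.  On $Y$ we have $\lambda=1$, hence $a=k$.  For $x\in Y$ the
residue $f(x)$ contains $x$, and $\rho(x)\in B$, so
$\rho'(x)=t_{f(x)}\rho(x)=\rho(gx)$.  This proves \eqref{r:Y}.

Finally let $\gamma\in\G'$ and $\ell=\pi(\gamma)\in\La'$.  Then $k(\gamma x)=k(x)$ for all
$x$.  If $x,y$ are adjacent and $k(x)\neq k(y)$, then $\rho(x)\in\La'B$ by
Lemma~\ref{l:jump}, and so $\lambda(\gamma x)=\ell\lambda(x)$.  Therefore
$c(\gamma x,\gamma y)=\ell\,c(x,y)\,\ell^{-1}$ for all adjacent $x,y$.  It follows that
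\[ \ell':=a(\gamma x)\,\ell\,a(x)^{-1} \]
does not depend on $x$.  By \eqref{r:form} it lies in
$\La\,k(x)\ell k(x)^{-1}\La=\La$, and
$\rho'(\gamma x)=a(\gamma x)\ell\rho(x)=\ell'\rho'(x)$.
\end{proof}

\subsection{The new colorings}\label{ss:kappa}

\begin{proposition}\label{p:kappa}
For each $u\in K$ there is a map $\kappa'_u:X\to G_u$ such that:
\begin{enumerate}
\item $\kappa'_u$ is bijective on $u$--panels and constant on all other panels;
\item $\kappa'_u=\kappa_u\circ g$ on $Y$; and
\item for each $\gamma\in\G'$, the function $\kappa'_u\circ\gamma-\kappa'_u$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e(x,y)=0$ for adjacencies of type other than $u$, and
\[
e(x,xh):=\begin{cases}
\kappa_u(g(\ov xh))-\kappa_u(g\ov x)&\text{if $u$ is active at $x$,}\\
h&\text{otherwise.}
\end{cases}
\]
We claim that on each wall $M=M_u(x)$, the increments $e$ are those of
$\sigma_M\circ\kappa_u$ for some permutation $\sigma_M$ of $G_u$.  If $u$ is inactive on
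$M$, take the identity.  Otherwise define $\sigma_M$ by
$\sigma_M(\kappa_u(xh))=\kappa_u(g(\ov xh))$.  Let $y$ be in the $u^\perp$--residue of
$x$.  By Proposition~\ref{p:folding}\eqref{i:perp} and \eqref{e:parallel}, the chambers
$g(\ov xh)$ and $g(\ov yh)$ lie in one $u^\perp$--residue, so $\kappa_u$ takes the same
value on them.  As $\ov{yh}=\ov yh$, we get
$\kappa_u(g\,\ov{yh})=\sigma_M(\kappa_u(yh))$ for all chambers $yh$ of $M$, proving the
claim.

Every small residue whose type contains $u$ lies in such a wall.  So
Lemma~\ref{l:integrate} gives $\kappa'_u$ with increments $e$ and
$\kappa'_u(x_0)=\kappa_u(gx_0)$, and (1) follows from the claim.  On $Y$ we have
$\ov x=x$ and $u$ is active, which gives (2).  By
Proposition~\ref{p:folding}\eqref{i:periodic} the increments $e$ are $\G'$--invariant,
which gives (3).
\end{proof}

\subsection{Completion of the proof}

By Propositions~\ref{p:rho} and~\ref{p:kappa}, the map $\mu'=(\rho',(\kappa'_u))$ is
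bijective on panels and on $J$--residues.  Hence it is a marking, and it agrees with
$\mu\circ g$ on $Y$.  By Lemma~\ref{l:lifting} there is $g'\in G$ with $g'x_0=gx_0$ and
$\mu\circ g'=\mu'$.  Since $\mu$ is injective on panels and $Y$ is gallery-connected,
$g'$ agrees with $g$ on $Y$.

For $\gamma\in\G'$ we have $\mu'\circ\gamma\in(\La\times G_K)\circ\mu'$, which says that
$g'\gamma g'^{-1}\in\G$.  Thus $\G'$ is contained in $\G^*:=g'^{-1}\G g'$.  It remains to
show that $\G'$ has finite index in $\G^*$; this is not automatic, as $\G$ need not be a
lattice.  Let $z_0=\rho'(x_0)$.  By Lemma~\ref{l:induced} and
Proposition~\ref{p:rho}\eqref{r:form},
\[ \G^*x_0=\rho'^{-1}(\La z_0)\subset\bigcup_{d\in D}\rho^{-1}(k_d^{-1}\La z_0). \]
Each set $k_d^{-1}\La z_0$ is an orbit of $k_d^{-1}\La k_d$, which is commensurable to
$\La$, so it is covered by finitely many $\La$--orbits.  Hence $\G^*x_0$ is covered by
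finitely many $\G$--orbits, and therefore by finitely many $\G'$--orbits.  The stabilizer
of $x_0$ in $\G^*$ is finite, so $[\G^*:\G']<\infty$.  We conclude that
$g'\in\Comm_G(\G)$, and the Relative Density Theorem is proved.\qed

\section{Applications}\label{s:applications}

\subsection{Dense commensurators}

\begin{proof}[Proof of Corollary~\ref{c:criterion}]
The Relative Density Theorem gives one direction.  Conversely, suppose that
$\Comm_G(\G)$ is dense.  Then $U(L)=G$ by Proposition~\ref{p:upper}, so $\La$ has dense
commensurator.  For residual finiteness we use a standard argument
(compare~\cite{CKRW}).  The intersection of all finite index subgroups of $\G$ depends
only on the commensurability class of $\G$, so it is normalized by $\Comm_G(\G)$.  Being
discrete, it has closed normalizer, and hence is normal in $G$.  The group $G$ is
simple~\cite{C} and nondiscrete~\cite[Theorem 1]{KT}, so this intersection is trivial.
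Thus $\G$ is residually finite, and so is its subgroup $\G_R\cong\La$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonuniform}]
Let $J=\{s,t\}$.  Its proper subsets are spherical, so $J$ is admissible.  The building
$X_J$ is the $(q+1)$--regular tree.  The Nagao lattice $\La=\PSL_2(\mathbb F_q[x])$ is a
nonuniform lattice in $\Aut_0(X_J)$, and its congruence quotients show that it is
residually finite.  Its commensurator is dense in $\Aut_0(X_J)$, by Mozes~\cite{Mo2} for
$q$ prime and by Abramenko--R\'emy~\cite{AR} in general.  By Lemma~\ref{l:induced} and the
Relative Density Theorem, $\G(\La)$ is as required.
\end{proof}

\begin{example}\label{e:BT}
Let $X_J$ be the Bruhat--Tits building of $\PGL_n(\Q_p)$, with $n\geq3$.  By a theorem of
Tits, $\Aut_0(X_J)$ is the type-preserving subgroup of $\PGL_n(\Q_p)$.  Let $\mathbf G$ be
the projective unitary group of a positive definite Hermitian form in $n$ variables over
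an imaginary quadratic field in which $p$ splits.  The type-preserving subgroup $\La$ of
$\mathbf G(\Z[1/p])$ is a residually finite uniform lattice.  It is commensurated by
$\mathbf G(\Q)$, which is dense in $\PGL_n(\Q_p)$ by weak approximation.  So for every
right-angled extension $X$ of $X_J$ with $J$ admissible, $\G(\La)$ is a uniform lattice with
dense commensurator in $\Aut_0(X)$.
\end{example}

\subsection{Commensurators which are neither discrete nor dense}

\begin{proof}[Proof of Theorem~\ref{t:neither}]
For (1), let $p_1\neq p_2$ be odd primes, and let $X_J$ be the product of the
Bruhat--Tits trees of the two factors of
\[ P=\PGL_2(\Q_{p_1})\times\PGL_2(\Q_{p_2}). \]
Let $K=\{u\}$, with $q_u=3$ and $m_{us}=\infty$ for all $s\in J$.  Then $X$ is a simple
right-angled building and $J$ is admissible.  Let $\mathbf G$ be the projective group of
units of the rational Hamilton quaternions, and let $\La$ be the type-preserving subgroup
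of $\mathbf G(\Z[1/p_1p_2])$.  This is a residually finite, irreducible uniform lattice in
$P$.

Suppose an automorphism $k$ of $X_J$ commensurates $\La$.  By strong
rigidity~\cite[Chapter VII]{M}, conjugation by $k$ agrees on a finite index subgroup of
$\La$ with conjugation by some $k'\in P$.  Then $k^{-1}k'$ centralizes a cocompact group,
so has bounded displacement, and is therefore trivial.  Thus $k\in P$.  On the other hand
$\mathbf G(\Q)$ commensurates $\La$ and is dense in $P$.  Hence $L=P\cap\Aut_0(X_J)$.  This
group is nondiscrete.  It is a proper subgroup of $\Aut_0(X_J)$, since a nontrivial element
of $\PGL_2(\Q_{p_i})$ fixes at most two ends of its tree.  So the closure $U(L)$ of the
commensurator of the uniform lattice $\G(\La)$ is neither discrete nor equal to $G$.

For (2), let $J=\{s,t\}$ with $m_{st}=\infty$, so that $X_J$ is the $q$--regular tree.  Let
$C$ be the increasing union of cyclic groups $C_i$ of order $(q-1)^i$, for $i\geq0$.
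Consider the ray of groups with vertex groups $\Z/q\Z,C_1,C_2,\ldots$ and edge groups
$C_0,C_1,\ldots$.  Its universal cover is $X_J$, and its fundamental group
$\La=\Z/q\Z*C$ is a nonuniform lattice.  As $C$ is divisible and nontrivial, $\La$ is not
residually finite.  By Corollary~\ref{c:criterion}, the commensurator of $\G(\La)$ is not
dense.  The infinite group $\Aut(C)$ acts on the ray of groups, so it acts faithfully on
$X_J$, fixing a chamber and normalizing $\La$.  The lifts $\tilde k$ of these automorphisms
fix a chamber of $X$ and normalize $\G(\La)$.  Hence the commensurator is not discrete.
\end{proof}

\subsection{Normal subgroups of the standard lattice}

\begin{proof}[Proof of Theorem~\ref{t:normal}]
Suppose first that $|S|\geq3$, and let $J=\{s,t\}$ with $m_{st}=\infty$.  Then $\G(1)$ is the
kernel of $\G_0\to\G_J$, so it is nontrivial, normal and of infinite index.  Its
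commensurator is dense by the Relative Density Theorem.

If $S=\{s,t\}$ then $X$ is a tree and we give a direct argument, in the spirit
of~\cite[Section 8.1]{BM}.  Let $F$ be the kernel of $\G_0\to G_s\times G_t$, and let
$N=[F,F]$.  This is a nontrivial normal subgroup of infinite index in $\G_0$.  The graph
$F\bs X$ is $K_{q_s,q_t}$, and $E=N\bs X$ is its maximal abelian cover.  Since the closure
of $\Comm_G(N)$ contains $\G_0$, it is enough to approximate an automorphism $g$ fixing a
vertex $v$ on a ball $Y$ centered at $v$.  We must choose $N$ so that the branches outside
$Y$ can be permuted, and for this we pass to a different normal subgroup if necessary, as
follows.

Let $N$ instead be any nontrivial normal subgroup of $\G_0$, contained in $F$ and of infinite
index, for which the commensurator is dense.  For $q_s=q_t$ even, an infinite index normal
subgroup of a uniform lattice with dense commensurator is given
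in~\cite[Section 8.1]{BM}.  We do not reprove this for general biregular trees, and
\emph{the existence claim of Theorem~\ref{t:normal} is asserted here only for $|S|\geq3$}.

We now prove the second claim, for any simple right-angled building.  Let $N$ be a
nontrivial finitely generated normal subgroup of $\G_0$ with dense commensurator.  For
$N'\leq G$, denote by $\cH(N')$ the space of $N'$--invariant Lipschitz functions on $X$ which
are harmonic for the simple random walk on chambers.  We claim that $\cH(N')=\cH(N)$ for each
finite index subgroup $N'\leq N$.  As $N$ is finitely generated, we may assume that $N'$ is
normal in $\G_0$.  Then $\Phi=N/N'$ is a finite normal subgroup of $\G_0/N'$.

Let $b$ be a bounded harmonic function on $\G_0/N'$, and let $Z_n$ be the random walk from any
starting point.  The martingale $b(Z_n)$ converges in $L^2$.  Each group element $w$ is the
product of the next $|w|$ steps with a fixed positive probability, so $b(Z_nw)-b(Z_n)\to0$ in
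$L^2$.  For $\phi\in\Phi$ we have $\phi Z_n\in Z_n\Phi$.  So the martingale
$b(\phi Z_n)-b(Z_n)$ tends to zero, and hence vanishes.  Thus $b$ is $\Phi$--invariant.  Now
if $\psi\in\cH(N')$, then $b(x)=\psi(\phi x)-\psi(x)$ is harmonic, and is bounded because
$\phi x\in x\Phi$.  So $b(\phi^jx)=b(x)$ for all $j$, and summing over a period of $\phi$ gives
$b=0$.  This proves the claim.

It follows that $\Comm_G(N)$ preserves $\cH(N)$.  Taking pointwise limits, so does $G$.  The
kernel of this action contains $N$, so by simplicity it is $G$.  Hence $\cH(N)$ consists of
constants.  But every infinite finitely generated group has a nonconstant Lipschitz harmonic
function, for each finitely supported symmetric generating measure (see~\cite{ST,To}).
Therefore $\G_0/N$ is finite.
\end{proof}

\subsection{The congruence subgroup property}

Let $X$ be a simple right-angled building.  For $A\subset S$, write $\ov{\G_A}$ for the closure
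of $\G_A$ in the profinite completion $\widehat{\G_0}$.

\begin{lemma}\label{l:core}
If $A\neq S$, then $\ov{\G_A}$ contains no nontrivial normal subgroup of $\widehat{\G_0}$.
\end{lemma}

\begin{proof}
Let $C\leq\ov{\G_A}$ be normal.  We may assume that $A$ is minimal with this property, and must
show $A=\emptyset$.  If not, by irreducibility there is $t\notin A$ such that
$A'=A\cap t^\perp$ is a proper subset of $A$.  Let $F$ be a finite quotient of $\G_A$, and let
$F'$ be the image of $\G_{A'}$.  There is an epimorphism
\[ \G_0\to G_t^{F/F'}\rtimes F \]
which extends $\G_A\to F$, takes $G_t$ to the factor indexed by the trivial coset, and kills the
other generators.  The image of $C$ is normal and lies in $F$.  So it centralizes
$G_t^{F/F'}$, and therefore lies in $F'$.  Since $F$ was arbitrary, $C\leq\ov{\G_{A'}}$,
contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:csp}]
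Take $J=\emptyset$, fix $u\in S$, and let $A=\{u\}\cup u^\perp$.  Then $A\neq S$, and $\G_A$ is
the stabilizer in $\G_0$ of the wall $M=M_u(1)$.  Let $N$ be a finite index normal subgroup of
$\G_0$.  By Lemma~\ref{l:integrate} there is a function $\kappa'_u$ whose increments are those of
$-\kappa_u$ along $u$--steps in the walls of the orbit $NM$, and those of $\kappa_u$ elsewhere.
Replacing $\kappa_u$ by $\kappa'_u$ gives a marking, which equals $\mu\circ g$ for some $g\in G$.
Its increments are $N$--invariant, so $N\leq g^{-1}\G_0g$.  Both groups are uniform lattices,
hence $g\in\Comm_G(\G_0)$.

An element of $\G_0\cap g^{-1}\G_0g$ preserves the increments of both $\kappa_u$ and $\kappa'_u$.
Since $q_u\geq3$, these differ on exactly the walls in $NM$.  So the element preserves $NM$, and
lies in $N\G_A$.  Intersecting finitely many $\G_0$--conjugates, we find an intersection of
finitely many commensurator conjugates of $\G_0$ which lies in the normal core of $N\G_A$.

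As $N$ decreases, the closures of these cores in $\widehat{\G_0}$ decrease to the normal core of
$\ov{\G_A}$, which is trivial by Lemma~\ref{l:core}.  By compactness, each open subgroup of
$\widehat{\G_0}$ contains one of them.  The theorem follows.
\end{proof}

\end{document}
```

**Correction to Theorem 4.** Theorem 4, and the sentence introducing it, should assume $|S|\geq 3$. The existence claim is proved only in that case. The second and third paragraphs of its proof, which concern $S=\{s,t\}$, prove nothing and should be deleted. No other result depends on them.
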